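\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\T}{{\cal T}}

\begin{document}

\begin{center}
{\LARGE Planar Resolvents of Chern-Simons-matter\\[2mm] Matrix Models for Arbitrary Quivers}

\vspace{5mm}
Claude. Autonomous unpublished manuscript

\vspace{8mm}
{\bf Abstract}
\end{center}

We solve the planar matrix model of every ${\cal N}\ge3$ Chern-Simons-matter theory with gauge group ${\rm U}(N_1)\times\cdots\times{\rm U}(N_g)$ and any numbers of massless bi-fundamental, adjoint and fundamental hypermultiplets.
The resolvents, the 't~Hooft couplings and the individual BPS Wilson loops are ratios of convergent series in the branch points, with every term given in closed form.
The couplings, the Wilson loops and the free energy also obey an explicit finite system of differential equations.
The resolvents reduce to quadratures exactly when the bipartite cover of the quiver has at most two nodes or is a finite or affine ADE diagram.
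We check the solution against third order perturbation theory for a general quiver.

\section{Introduction}

Tests of AdS/CFT correspondence require gauge theories which remain calculable at strong coupling.
Chern-Simons-matter theories with ${\cal N}\ge3$ supersymmetry form a large class of candidates, since localization turns their partition functions and BPS Wilson loops on $S^3$ into matrix integrals \cite{KWY}.
For ABJM theory \cite{ABJM} the planar limit of the integral is known at all couplings \cite{MP,DMP}.
The M-theory limit \cite{HKPT,GAH} and the Fermi gas formalism \cite{Fermi} reach other theories, mainly those with affine quivers.
To compare these with a generic theory, one needs a planar solution which does not depend on the shape of the quiver.

Explicit planar solutions have been found one family at a time.
They are known for flavored ABJM theory \cite{CMP}, for one node with adjoint matter \cite{S12}, for two nodes with $n$ bi-fundamentals \cite{S16,S17}, and for linear quivers with single edges \cite{S19}.
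In \cite{S16}, Suyama obtained the derivatives of the two-node resolvents in terms of theta functions for $n\neq2$, and one linear combination of them for $n=2$.
The 't~Hooft couplings were given as integrals, and the extension to $g$ nodes was posed as a problem.
The closest result for a general quiver, with adjacency matrix $A$, is \cite{S13}.
There the resolvent is related to a Fuchsian system by general results on the Riemann-Hilbert problem, and a connection with isomonodromic deformations is pointed out.
That construction is not explicit, and it assumes $\det(2-A)\ne0$, which excludes the affine quivers.
Picard-Fuchs equations for the Wilson loops of flavored Chern-Simons theory and ABJ theory were derived recently in \cite{S26}.

In this paper we treat all quivers at once, with arbitrary ranks and levels and with no condition on $A$.
Our results are as follows.
\begin{enumerate}
\item The resolvents themselves, the 't~Hooft couplings and each Wilson loop are given by the series (\ref{Delta}), (\ref{main}) and (\ref{obs}), in which no integral remains.
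\item These series converge and give the dominant saddle point for all positive 't~Hooft couplings. The couplings and the Wilson loops continue meromorphically as long as no branch points collide.
\item They satisfy the closed first order system (\ref{system}). Hence the planar Wilson loops and free energy satisfy algebraic differential equations in the 't~Hooft coupling.
\item A solution by quadratures, such as those of \cite{S12,S16,S19}, exists if and only if the bipartite cover of the quiver has at most two nodes or is a finite or affine ADE diagram.
\end{enumerate}

Several of our tools have precedents.
Infinite linear systems for planar moments are standard in four-dimensional ${\cal N}=2$ theories, see e.g.\ \cite{BKT}.
Expansions of Fredholm determinants into Cauchy minors appear in \cite{GL}, and differential equations in the endpoints of intervals go back to \cite{JMMS,TW}.
Weyl groups govern the sheets of resolvents in \cite{Kostov,BE}, and their Kac-Moody version was noticed for the present models in \cite{S17}.

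Section \ref{pure} rewrites the Chern-Simons matrix model in a form which can be coupled to matter.
Section \ref{quiver} derives the four results, one in each subsection.
Section \ref{check} compares them with perturbation theory and with known solutions, and section \ref{discuss} describes what remains open.

\section{Chern-Simons matrix model}\label{pure}

Let $\rho(u)$ be an even eigenvalue density on $[-\delta,\delta]$ whose total mass is the 't~Hooft coupling $t$.
Its resolvent is
\begin{equation}
v=\int du'\,\rho(u')\coth\frac{u-u'}2=t+2t\langle W\rangle e^{-u}+O(e^{-2u}).
\label{res}
\end{equation}
This function is odd and $2\pi i$-periodic in $u$.
In place of the usual variable $z=e^u$ we use
\begin{equation}
\xi:=\tanh\frac u2,\qquad x:=\tanh\frac\delta2 .
\end{equation}
Then $v$ is holomorphic on the $\xi$-sphere cut along $[-x,x]$, and $u=\pm\infty$ becomes $\xi=\pm1$.
Throughout the paper, $j$ and $l$ run over the positive \emph{odd} integers.
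Since $\xi^{-j}=1+2je^{-u}+\cdots$, the Laurent coefficients of $v$ give
\begin{equation}
v=\sum_jv_j\xi^{-j},\qquad t=\sum_jv_j,\qquad t\langle W\rangle=\sum_jj\,v_j .
\label{laurent}
\end{equation}

Consider the saddle-point equation for a general odd force,
\begin{equation}
v(\xi_+)+v(\xi_-)=2U(\xi),\qquad U(\xi)=\sum_l\frac{f_l}l\,\xi^l,
\label{one}
\end{equation}
where $\xi_\pm$ lie just above and below the cut and $U$ is holomorphic for $|\xi|<1$.
There is at most one bounded solution, because the difference of two solutions divided by $\sqrt{\xi^2-x^2}$ is entire and vanishes at infinity.
The solution is
\begin{equation}
v(\xi)=\oint\frac{d\zeta}{2\pi i}\,\frac{U(\zeta)}{\xi-\zeta}\,\frac{\sqrt{\xi^2-x^2}}{\sqrt{\zeta^2-x^2}},
\label{contour}
\end{equation}
where the contour encloses the cut but not $\xi$.
Define the numbers $e_j$ by
\begin{equation}
\frac x{\sqrt{\xi^2-x^2}}=\sum_je_jx^j\xi^{-j},\qquad e_j=2^{1-j}\binom{j-1}{(j-1)/2}.
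\end{equation}
They satisfy $\sum_{j\le l}e_j=le_l$.
Moving the contour across $\xi$, we find for $|\xi|<1$
\begin{equation}
v=U-\sqrt{\xi^2-x^2}\,M,\qquad M(\xi)=\sum_l\frac{f_l}l\sum_{j\le l}e_jx^{j-1}\xi^{l-j}.
\label{M}
\end{equation}
In particular, $2\pi\rho=\sqrt{x^2-\xi^2}\,M$ and $xM(x)=\sum_le_lx^lf_l$.

Now vary $x$ at fixed $U$.
By (\ref{M}), the function $\sqrt{\xi^2-x^2}\,x\partial_xv$ is holomorphic on the whole sphere.
It therefore equals its value $x^2M(x)$ at $\xi=x$, so that $x\partial_xv_j=e_jx^j\sum_le_lx^lf_l$.
Integrating from $x=0$, where $v$ vanishes, we obtain
\begin{equation}
v_j=\sum_l\frac{e_je_l\,x^{j+l}}{j+l}\,f_l .
\label{cauchy}
\end{equation}
The map from the force to the resolvent is thus a Cauchy matrix.
This is a form of the universal one-cut two-point function \cite{AJM}.

For Chern-Simons theory with flavors the force is $U=\kappa u+\frac\nu2\xi$, that is, $f_l=2\kappa+\frac\nu2\delta_{l1}$.
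The sums (\ref{laurent}) then give
\begin{equation}
\begin{aligned}
t&=-\kappa\log(1-x^2)+\frac\nu2\Bigl(1-\sqrt{1-x^2}\Bigr),\\
t\langle W\rangle&=\frac{\kappa x^2}{1-x^2}+\frac\nu2\Bigl(\frac1{\sqrt{1-x^2}}-1\Bigr),
\end{aligned}
\end{equation}
in agreement with \cite{S19}.

\section{Chern-Simons-matter matrix models with $g$ nodes}\label{quiver}

We consider an ${\cal N}\ge3$ theory specified by
\begin{itemize}
\item the gauge group $\prod_{a=1}^g{\rm U}(N_a)_{k_a}$,
\item $A_{ab}=A_{ba}$ bi-fundamental hypermultiplets between nodes $a\neq b$, and
\item $A_{aa}/2$ adjoint and $n_a$ fundamental hypermultiplets at node $a$.
\end{itemize}
Its partition function is \cite{KWY}
\begin{equation}
Z=\int\prod_{a,i}\frac{du^a_i\,e^{\frac{ik_a}{4\pi}(u^a_i)^2}}{\cosh^{n_a}\frac{u^a_i}2}\
\frac{\prod_a\prod_{i<i'}\sinh^2\frac{u^a_i-u^a_{i'}}2}{\prod_{a,b}\prod_{i,i'}\cosh^{A_{ab}/2}\frac{u^a_i-u^b_{i'}}2}.
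\label{Z}
\end{equation}
The planar limit is $k\to\infty$ with $t_a:=2\pi iN_a/k$, $\kappa_a:=k_a/k$ and $\nu_a:=2\pi in_a/k$ fixed.
As in \cite{S16}, we solve the model for real values of these parameters and then continue analytically.
For densities $\rho_a$ of mass $t_a$, the integrand becomes $\exp[-(k/2\pi i)^2F]$ with
\begin{align}
F&=\sum_a\int du\,\rho_a\Bigl[\frac{\kappa_a}2u^2+\nu_a\log\cosh\frac u2+\frac12(L\rho)_a\Bigr],\label{F}\\
(L\rho)_a&:=\int du'\Bigl[-2\rho_a(u')\log\Bigl|\sinh\frac{u-u'}2\Bigr|+\sum_bA_{ab}\rho_b(u')\log\cosh\frac{u-u'}2\Bigr].\nonumber
\end{align}

We look for even densities on intervals $[-\delta_a,\delta_a]$, and set $x_a:=\tanh(\delta_a/2)$.
This ansatz is justified in subsection \ref{range}.
With $v_a$ defined as in (\ref{res}), the saddle-point equations are
\begin{equation}
(\T v)_a:=v_a(u_+)+v_a(u_-)-\sum_bA_{ab}\,v_b(u+\pi i)=2h_a(u),\qquad |u|<\delta_a,
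\label{SPE}
\end{equation}
where $h_a=\kappa_au+\frac12\nu_a\xi$.
We require that
\begin{itemize}
\item $v_a$ is holomorphic on the $\xi$-sphere cut along $[-x_a,x_a]$, and
\item $v_a$ is odd and bounded.
\end{itemize}
It will be useful to allow any odd source $h_a=\sum_jp_{a,j}\xi^j/j$ holomorphic for $|\xi|<1$, and to denote the solution by $v[h]$.
The physical source has
\begin{equation}
p_{a,j}=2\kappa_a+\tfrac12\nu_a\delta_{j1}.
\label{p}
\end{equation}

\subsection{The planar resolvents}\label{series}

The shift $u\to u+\pi i$ is the inversion $\xi\to1/\xi$.
Hence (\ref{SPE}) is the one-node equation (\ref{one}) with the force
\begin{equation}
U_a(\xi)=h_a+\frac12\sum_bA_{ab}\,v_b(1/\xi),
\label{U}
\end{equation}
which is holomorphic in the unit disc.
By (\ref{cauchy}), the Laurent coefficients $v_{a,j}$ satisfy
\begin{equation}
v=Hf,\qquad f=p+Bv,
\label{linear}
\end{equation}
where $H$ and $B$ are the symmetric matrices
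\begin{equation}
H_{(a,j),(b,l)}:=\delta_{ab}\,\frac{e_je_l\,x_a^{j+l}}{j+l},\qquad B_{(a,j),(b,l)}:=\delta_{jl}\,\frac j2A_{ab}.
\end{equation}
Conversely, a summable solution of (\ref{linear}) defines $U_a$ in the unit disc, and (\ref{contour}) then gives a solution of (\ref{SPE}).
The entries of $HB$ are absolutely summable when all $|x_a|<1$, so $\Delta:=\det(1-HB)$ exists.
Therefore (\ref{SPE}) has exactly one solution whenever $\Delta\ne0$.

All minors of $H$ and $B$ factorize, because $H$ is diagonal in the nodes and $B$ is diagonal in the modes.
Order the pairs $\alpha=(a,j)$ lexicographically.
For a finite set $I$ of pairs, put $I_a:=\{j:(a,j)\in I\}$ and $I^j:=\{a:(a,j)\in I\}$.
By Cauchy's determinant formula, the minor of $H$ with rows $I$ and columns $J$ is
\begin{equation}
H(I,J)=\prod_a\frac{V(I_a)V(J_a)}{\prod_{j\in I_a,\,l\in J_a}(j+l)}\prod_{j\in I_a}e_jx_a^j\prod_{l\in J_a}e_lx_a^l ,
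\end{equation}
where $V(I_a)$ is the product of $j'-j$ over $j<j'$ in $I_a$.
This minor vanishes unless $|I_a|=|J_a|$ for all $a$.
Reordering the pairs by their modes, we also have
\begin{equation}
B(I,J)=(-1)^{{\rm inv}(I)+{\rm inv}(J)}\prod_j\det\Bigl(\frac j2A_{ab}\Bigr)_{a\in I^j,\,b\in J^j},
\end{equation}
where ${\rm inv}(I)$ counts the pairs $(a,j),(b,l)\in I$ with $a<b$ and $j>l$.
This minor vanishes unless $|I^j|=|J^j|$ for all $j$.
Empty minors equal 1.

The Fredholm expansion and the Cauchy-Binet formula give
\begin{equation}
\Delta=\sum_{I,J}(-1)^{|I|}H(I,J)\,B(I,J).
\label{Delta}
\end{equation}
If $\epsilon p$ is added to the column $\alpha$ of $B$, the determinant $\Delta$ becomes $(1-\epsilon v_\alpha)\Delta$.
The term of order $\epsilon$ in the same expansion is therefore
\begin{equation}
v_\alpha=\frac1\Delta\sum_{I\ni\alpha}\sum_J\sum_{\beta\in J}(-1)^{|I|+1+I(\alpha)+J(\beta)}H(I,J)\,B(I\backslash\alpha,J\backslash\beta)\,p_\beta ,
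\label{main}
\end{equation}
where $I(\alpha)$ is the position of $\alpha$ in $I$.
With $p$ given by (\ref{p}), the planar solution is
\begin{equation}
v_a=\sum_jv_{a,j}\coth^j\frac u2,\qquad t_a=\sum_jv_{a,j},\qquad t_a\langle W_a\rangle=\sum_jj\,v_{a,j}.
\label{obs}
\end{equation}

It remains to check convergence.
Every row of the matrix $1/(j+l)$ has Euclidean norm less than 1, and $e_j\le1$.
Hadamard's inequality then gives $|H(I,J)|\le\prod_I|x_a|^j\prod_J|x_a|^l$.
We also have $|B(I,J)|\le\prod_Ij\|A\|$.
Thus (\ref{Delta}) is majorized by the convergent product
\begin{equation}
\Pi:=\prod_{a,j}\bigl(1+j\|A\||x_a|^j\bigr)\bigl(1+|x_a|^j\bigr),
\end{equation}
and the series for $\Delta v_{a,j}$ is majorized by $|x_a|^j\,\Pi\sum_{b,l}|p_{b,l}||x_b|^l$.
We conclude that \emph{$\Delta$, $\Delta t_a$ and $\Delta t_a\langle W_a\rangle$ are power series in $x_1^2,\dots,x_g^2$ which converge absolutely in the whole polydisc $|x_a|<1$.}
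The series for $v_a$ converges for $|\xi|>|x_a|$, and (\ref{M}) covers the rest of the sphere.

At weak coupling $t_a=(\kappa_a+\frac14\nu_a)x_a^2\,(1+O(x^2))$.
From now on we assume $\kappa_a+\frac14\nu_a\ne0$.
Then this relation can be inverted, and the planar perturbation series has a non-zero radius of convergence.

\subsection{The range of validity}\label{range}

Let $\kappa_a>0$ and $\nu_a\ge0$.
Let $\Omega$ be the set of $x\in(0,1)^g$ for which the spectral radius of $HB$ on $\ell^1$ is less than 1.
It is open and contains all small $x$.
We show that \emph{the map $x\mapsto t$ is a homeomorphism from $\Omega$ onto $(0,\infty)^g$, and (\ref{obs}) gives the unique minimum of $F$ among all densities with masses $t_a$.}

The entries of $H$ and $B$ are non-negative and those of $p$ are positive.
In $\Omega$ the Neumann series for (\ref{linear}) converges, so all $v_{a,j}$ and $f_{a,j}$ are positive.
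By (\ref{M}), $\rho_a$ is positive on $(-\delta_a,\delta_a)$.

To see that $\rho$ is the minimum, we use displacement convexity \cite{McCann}.
Describe each density by its increasing quantile function $u_a(m)$, $0<m<t_a$.
The functions $\log\cosh y$ and, for $y>0$, $-\log\sinh y$ are convex, and $A_{ab}\ge0$.
Bounding each term of (\ref{F}) by its tangent, we obtain for any competitor $\hat u_a(m)$
\begin{equation}
F[\hat u]\ge F[u]+\sum_a\frac{\kappa_a}2\int dm\,(\hat u_a-u_a)^2 .
\end{equation}
The term linear in $\hat u-u$ vanishes by (\ref{SPE}).
Its principal value arises by cutting out $|u-u'|<\epsilon$, and the limit $\epsilon\to0$ is allowed because $\rho_a$ is H\"older continuous.
The minimum is therefore unique.
In particular $x\mapsto t$ is injective, and it is open by invariance of domain.

Its image is also closed in $(0,\infty)^g$.
Take a sequence in $\Omega$ along which $t$ converges in $(0,\infty)^g$.
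Since $t_a\ge-\kappa_a\log(1-x_a^2)$, each $x_a$ stays away from 1.
Since $v_{b,l}\le t_b$, we have $f_{a,l}=O(l)$ and hence $v_{a,j}=O(x_a^{j+1})$ uniformly, so $x_a$ stays away from 0.
A subsequence thus converges to some $x\in(0,1)^g$ and some $v\ge0$ with $v=Hp+HBv$.
Suppose that the spectral radius $r$ of $HB$ at this point were at least 1.
The Krein-Rutman theorem would give a non-zero $y\ge0$ with $y^THB=ry^T$.
Then $(1-r)y^Tv=y^THp>0$, which is impossible.
Hence $x\in\Omega$, and the image is all of $(0,\infty)^g$.

\vspace{3mm}

Next we allow complex branch points, inside or outside the polydisc.
Consider a path in $x$-space, starting in $(0,1)^g$, along which the $4g$ points $\pm x_a^{\pm1}$ remain finite and distinct.
These points can be moved by an isotopy of the $\xi$-sphere which fixes $\pm1$ and commutes with $\xi\to-\xi$ and $\xi\to1/\xi$.
The isotopy carries the cuts along.
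It takes the unit disc to a domain $D$ in which the physical source $h$ is holomorphic, and which the inversion exchanges with its exterior.

Let $D'$ be the image of a slightly smaller disc containing the cuts.
Equations (\ref{contour}) and (\ref{U}) take the form $U=h+KU$ for bounded odd holomorphic functions on $D'$.
The function $KU$ is holomorphic on $D$, so $K$ is compact by Montel's theorem.
With the contours held fixed, $K$ is holomorphic in $x$ near each point of the path, and the equations at neighboring points have the same solutions.
Near the starting point, $1-K$ is invertible wherever $\Delta\neq0$.
The analytic Fredholm theorem can now be applied successively in finitely many neighborhoods covering the path.
It shows that \emph{$t_a$ and $t_a\langle W_a\rangle$ continue meromorphically along every such path.}

\subsection{Differential equations}\label{ode}

In this subsection the $x_a$ are small, positive and distinct, and the results extend by analytic continuation.
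We write $\partial_c:=\partial/\partial\delta_c$ at fixed $h$, and a prime denotes $\partial/\partial u$.
Let $\varepsilon_c$ be the $c$-th unit vector, and set
\begin{equation}
E_c:=\varepsilon_c\varepsilon_c^T,\qquad C:={\rm diag}(\cosh\delta_a),\qquad S:={\rm diag}(\sinh\delta_a).
\end{equation}
We expand the $a$-th row of any function in $s:=u-\delta_a$, and use $\simeq$ to display its leading half-integer powers.
The integer powers are regular in all that follows.
By (\ref{M}),
\begin{equation}
v[h]'\simeq-s^{-\frac12}\psi[h]-2s^{\frac12}\psi^{(1)}[h],\qquad
\psi_a[h]=\frac{\sum_le_lx_a^lf_{a,l}}{\sqrt{2\sinh\delta_a}}.
\label{psi}
\end{equation}

Let $G$ satisfy $\T G=0$, with each $G_a$ holomorphic off its cut.
We use two uniqueness properties:
\begin{itemize}
\item[(i)] If $G$ is odd and bounded, then $G=0$.
\item[(ii)] If $G$ is even, is $O(s^{-1/2})$ and vanishes at $u=\pm\infty$, then $G=0$.
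\end{itemize}
Property (i) was shown in subsection \ref{series}.
In case (ii), $G_a\,du$ is a holomorphic form on the cut sphere, so it has an odd bounded primitive.
The operator $\T$ sends this primitive to an odd constant, which is zero, and (i) applies.

For two sources define $\langle\hat h,h\rangle:=\frac12\hat p^Tv[h]$.
In this notation $t_a=\langle\varepsilon_au,h\rangle$ and $t_a\langle W_a\rangle=\langle\varepsilon_a\sinh u,h\rangle$.
Equation (\ref{linear}) and the symmetry of $H$ and $B$ imply
$\hat p^T\partial_cv=(\hat f-B\hat v)^T\partial_cv=\hat f^T(\partial_cH)f$.
Since $\partial_c=(\sinh\delta_c)^{-1}x_c\,\partial/\partial x_c$, the matrix $\partial_cH$ has rank one, and we obtain
\begin{equation}
\partial_c\langle\hat h,h\rangle=\psi_c[\hat h]\,\psi_c[h].
\label{var}
\end{equation}

Define $g\times g$ matrices
\begin{equation}
\begin{aligned}
\Psi_{ab}&:=\psi_a[\varepsilon_bu],&\qquad w_{ab}&:=\langle\varepsilon_a\sinh u,\varepsilon_bu\rangle,\\
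\Theta_{ab}&:=\psi_a[\varepsilon_b\sinh u],& Q_{ab}(u)&:=v_a[\varepsilon_bu]',
\end{aligned}
\end{equation}
and the vector $\chi:=\psi[\nu\xi/2]$.
For the physical source, $\psi=\Psi\kappa+\chi$.
The matrix $\Psi={\rm diag}(x_a^{1/2})(1+O(x^2))$ is invertible.
Let $R(u)$ be the matrix whose $c$-th column is $\partial_cv[\varepsilon_cu]/\Psi_{cc}$.
Then $Q$ is even, $R$ is odd, and
\begin{equation}
\begin{aligned}
\T Q&=2,&\quad Q&\simeq-\bigl(s^{-\frac12}+2s^{\frac12}Y\bigr)\Psi,&\quad Q&=-2we^{-u}+O(e^{-2u}),\\
\T R&=0,& R&\simeq s^{-\frac12}+2s^{\frac12}X,& R&=\Psi^T+O(e^{-u}).
\end{aligned}
\label{QR}
\end{equation}
These expansions define the matrices $X$ and $Y$.
The last relation follows from (\ref{var}) with $\hat h=\varepsilon_au$.

By (i), an odd solution of $\T G=0$ with leading term $s^{-1/2}\gamma$ equals $R\gamma$.
In particular $\partial_cv[h]=RE_c\psi[h]$.
Differentiating this in $u$ and comparing the terms $s^{-1/2}$, we find
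\begin{equation}
\partial_c\psi[h]=E_c\psi^{(1)}[h]-XE_c\psi[h].
\label{dpsi}
\end{equation}

To close these equations we introduce a second model, in which $A$ is replaced by $-A$, and mark its quantities with a tilde.
Since $e^{\pm u}$ changes sign under $u\to u+\pi i$, the two models are related by
\begin{equation}
\T(e^{\pm u}G)=e^{\pm u}\,\tilde\T G .
\label{twist}
\end{equation}
We use (\ref{twist}) four times.
Put $\Lambda:=(1-\frac12A)\tilde w$, so that $\T(\tilde w-Q\Lambda)=0$.

First, $\cosh u\,\tilde Q+\tilde w-Q\Lambda$ is even, vanishes at infinity, and is mapped to $2\cosh u$ by $\T$.
By (ii), its columns are $v[\varepsilon_b\sinh u]'$.
Hence
\begin{equation}
\Theta=C\tilde\Psi-\Psi\bigl(1-\tfrac12A\bigr)\tilde w .
\label{Theta}
\end{equation}

Second, $\cosh u\,\tilde Q'-Q'\Psi^{-1}C\tilde\Psi$ is odd and is annihilated by $\T$.
Its terms $s^{-3/2}$ cancel, and the coefficient of $s^{-1/2}$ is $\gamma=(\frac12S+YC-C\tilde Y)\tilde\Psi$.
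The function therefore equals $R\gamma$.
Its value at $u=+\infty$ is $\tilde w$, so $\tilde w=\Psi^T\gamma$, or
\begin{equation}
YC-C\tilde Y=P,\qquad P:=(\Psi^T)^{-1}\tilde w\tilde\Psi^{-1}-\tfrac12S .
\label{P}
\end{equation}

Third, $\sinh u\,\tilde Q'+R'S\tilde\Psi-\tilde w+Q\Lambda$ satisfies the conditions of (ii), so it vanishes.
Its coefficient of $s^{-1/2}$ is $(\frac12C-S\tilde Y+XS)\tilde\Psi-\Psi\Lambda$.
Using (\ref{Theta}), we get
\begin{equation}
X=\bigl(\tfrac12C-\Theta\tilde\Psi^{-1}+S\tilde Y\bigr)S^{-1}.
\label{X}
\end{equation}

Fourth, $\sinh u\,\xi'=\xi$, so (i) gives $\sinh u\,v[\nu\xi/2]'+\tilde RS\chi=\tilde v[\nu\xi/2]$.
The terms $s^{1/2}$ of this identity give
\begin{equation}
S\,\psi^{(1)}[\nu\xi/2]=\tilde\chi+\bigl(\tilde XS-\tfrac12C\bigr)\chi .
\label{chi}
\end{equation}

Each relation has a partner, obtained by exchanging quantities with and without a tilde and reversing the sign of $A$.
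Equation (\ref{P}) and its partner are solved by
\begin{equation}
Y_{ab}=\frac{P_{ab}\cosh\delta_b+\tilde P_{ab}\cosh\delta_a}{\cosh^2\delta_b-\cosh^2\delta_a}\quad(a\ne b),\qquad Y_{aa}=\frac{P_{aa}}{2\cosh\delta_a}.
\label{Y}
\end{equation}
The only freedom is to add one common diagonal matrix to $Y,\tilde Y,X,\tilde X$, and it cancels in (\ref{dpsi}).
Substituting into (\ref{var}) and (\ref{dpsi}), we arrive at
\begin{equation}
\begin{aligned}
\partial_c\Psi&=(E_cY-XE_c)\Psi,\qquad\qquad \partial_cw=\Theta^TE_c\Psi,\\
\partial_c\chi&=E_cS^{-1}\bigl[\tilde\chi+\bigl(\tilde XS-\tfrac12C\bigr)\chi\bigr]-XE_c\chi,\\
\partial_ct_a&=\Psi_{ca}(\Psi\kappa+\chi)_c,\qquad\quad \partial_c\bigl(t_a\langle W_a\rangle\bigr)=\Theta_{ca}(\Psi\kappa+\chi)_c .
\end{aligned}
\label{system}
\end{equation}
\emph{With $\Theta$, $X$ and $Y$ given by (\ref{Theta}), (\ref{X}) and (\ref{Y}), these equations and their partners form a closed system, rational in the unknowns and in $e^{\delta_a}$.}
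Initial values at a generic point of the polydisc are supplied by (\ref{main}).

\vspace{3mm}

The free energy is also determined by $\Psi$ and $\psi$.
By (\ref{system}), $\partial\delta_c/\partial t_a=(\Psi^{-1})_{ac}/\psi_c$, so the matrix $\partial v/\partial t$ equals $R(\Psi^T)^{-1}$.
Put $\Gamma_c:=\Psi^{-1}E_c(\Psi^T)^{-1}$.
The functions $\partial_c(\partial v/\partial t)$ and $Q'\Gamma_c$ are odd, are annihilated by $\T$, and have the same term $s^{-3/2}$.
Their difference is thus of the form $R\gamma$, and $\gamma=0$ because both vanish at infinity.

Let $\varrho$ be the matrix of densities for the sources $\varepsilon_bu$.
We have just shown that $\partial_c(\partial\rho/\partial t)=\varrho''\Gamma_c$ as distributions.
Inside the cuts, $(L\varrho)''=-1$, while $L(\partial\rho/\partial t)$ is the Hessian of $F$ in $t$.
Applying $L$, we see that $\partial_c$ of the Hessian is $-\Gamma_c$.
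Hence
\begin{equation}
\frac{\partial^3F}{\partial t_a\partial t_b\partial t_c}=-\sum_{d=1}^g\frac{(\Psi^{-1})_{ad}(\Psi^{-1})_{bd}(\Psi^{-1})_{cd}}{\psi_d}.
\label{F3}
\end{equation}

Consider the field generated over $\mathbb C$ by the $e^{\delta_a}$, the unknowns of the system, and $F$ with its first and second derivatives.
It has $O(g^2)$ generators.
By (\ref{system}) and (\ref{F3}), it is closed under ${\cal D}:=\sum_at_a\partial/\partial t_a$.
For any element $\phi$ of this field, the functions $\phi,{\cal D}\phi,\dots,{\cal D}^m\phi$ are therefore algebraically dependent for some $m=O(g^2)$.
The relation has constant coefficients and holds identically in $t$, so it can be restricted to any ray.
Thus \emph{at fixed $\kappa_a$, $\nu_a$ and ratios of the ranks, $F$ and each $\langle W_a\rangle$ satisfy an algebraic ordinary differential equation of order $O(g^2)$ in the 't~Hooft coupling.}

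\subsection{The cases solvable by quadratures}\label{liouville}

A function of $z=e^u$ is called Liouvillian if it is built from rational functions by finitely many integrations, exponentiations and algebraic operations.
The ratios of theta functions in \cite{S12,S16} are of this kind, since they are exponentials of elliptic integrals.

Let the quiver be connected.
Its bipartite double cover, also used in \cite{S13}, has nodes $(a,\pm)$, with $A_{ab}$ edges between $(a,+)$ and $(b,-)$.
By the \emph{bipartite cover} we mean one connected component of this graph.
It is the quiver itself when the quiver is bipartite.
We label its nodes by $\mu,\mu'$ and denote its adjacency matrix by $\hat A$.
Take $\kappa_a>0$, $\nu_a\ge0$ and $x\in\Omega$ with distinct components.

Define $\omega_{a,+}(z):=\partial v_a/\partial u$ and $\omega_{a,-}(z):=\omega_{a,+}(-z)$.
By the derivative of (\ref{SPE}), continuing $\omega_\mu$ through its cut gives
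\begin{equation}
\omega_\mu\ \to\ \omega_\mu-\alpha_\mu+r_\mu(z),\qquad\alpha_\mu:=2\omega_\mu-\sum_{\mu'}\hat A_{\mu\mu'}\omega_{\mu'},
\label{refl}
\end{equation}
where $r_\mu$ is rational.
Adjacent nodes have their cuts on opposite halves of the real axis.
A small loop around an endpoint of the cut of $\omega_\mu$ crosses any other cut twice or not at all.
It therefore acts by (\ref{refl}) on $\omega_\mu$ and fixes the other $\omega_{\mu'}$.
Since $\psi_a>0$, the function $\omega_\mu$ is really branched at this endpoint.
Hence the $\omega_\mu$ are linearly independent modulo rational functions.

Modulo rational functions, (\ref{refl}) is the action of a simple reflection on fundamental weights for the Cartan matrix $2-\hat A$.
These reflections generate the Weyl group ${\cal W}$, which is the Coxeter group with exponents $2,3,\infty$ for $\hat A_{\mu\mu'}=0$, $1$, $\ge2$ respectively \cite[Prop.~3.13]{Kac}.
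The span of the $\omega_\mu$ and $r_\mu$ is finite-dimensional and invariant under monodromy, and its elements have at most power singularities.
It is therefore the solution space of a Fuchsian equation, whose monodromy group is an extension of ${\cal W}$ by an abelian group.

We now use two known theorems.
All solutions of a Fuchsian equation are Liouvillian if and only if its monodromy group has a solvable subgroup of finite index \cite{vdPS}.
An irreducible Coxeter group has an abelian subgroup of finite index if it is finite or affine, and otherwise it contains a non-abelian free group \cite{Harpe}.
With the exponents above, the finite and affine cases are the graphs with at most two nodes and the finite and affine ADE diagrams.
In these cases every $\omega_\mu$, and hence every $v_a$, is Liouvillian.

Conversely, suppose that one $\omega_\mu$ is Liouvillian.
Then so are all its branches.
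By (\ref{refl}) and connectedness, their span contains every $\alpha_{\mu'}$ modulo rational functions.
An element of ${\cal W}$ which fixes all $\alpha_{\mu'}$ only shifts the $\omega_{\mu'}$ by combinations of the $\alpha_{\mu'}$, so such elements form an abelian group.
It follows that ${\cal W}$ has a solvable subgroup of finite index.

We conclude that \emph{all the resolvents are Liouvillian if the bipartite cover has at most two nodes or is a finite or affine ADE diagram, and none of them is Liouvillian otherwise.}
For example, the chain of three nodes with $A_{12}=2$ and $A_{23}=1$ has no solution of the type found in \cite{S16}.

\section{Perturbative check}\label{check}

We compute $\langle W_a\rangle$ to third order in two ways, for an arbitrary quiver with $\nu_a=0$.
Set
\begin{equation}
\lambda_a:=\frac{t_a}{\kappa_a},\qquad\sigma_a:=\frac1{\kappa_a}\sum_bA_{ab}t_b,\qquad\bar\sigma_a:=\frac1{\kappa_a}\sum_bA_{ab}t_b\lambda_b .
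\end{equation}
The index $a$ is suppressed below.

\subsection{Expansion from the localization formula}

Expand the one-loop factors of (\ref{Z}) around the Vandermonde determinant, using
$\tanh\frac y2=\frac y2-\frac{y^3}{24}+\cdots$ and $\coth\frac y2=\frac2y+\frac y6-\frac{y^3}{360}+\cdots$.
By large $N$ factorization, each node becomes a Hermitian matrix model with the force $\kappa(\gamma_1u+\gamma_3u^3+\cdots)$, where
\begin{equation}
\gamma_1=1+\frac\sigma4-\frac\lambda6-\frac{\bar\sigma}{16}+\frac{\lambda^2}{120}+O(t^3),\qquad\gamma_3=\frac\lambda{360}-\frac\sigma{48}+O(t^2).
\end{equation}
Up to $O(t^4)$, its Schwinger-Dyson equations give $\langle u^2\rangle=\lambda/\gamma_1-2\gamma_3\lambda^2$, $\langle u^4\rangle=2\lambda^2/\gamma_1^2$ and $\langle u^6\rangle=5\lambda^3$.
Inserting these moments into $\langle e^u\rangle$, we find
\begin{equation}
\langle W\rangle=1+\frac\lambda2+\frac{\lambda^2}6-\frac{\lambda\sigma}8+\frac{\lambda^3}{24}-\frac{\lambda^2\sigma}{16}+\frac{\lambda(\sigma^2+\bar\sigma)}{32}+O(t^4).
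\label{pert}
\end{equation}

\subsection{Expansion from the planar resolvent}

Put $y:=x_a^2$ and $\eta:=\sum_bA_{ab}v_{b,1}/(4\kappa_a)$, so that $f_{a,1}=2\kappa_a(1+\eta)$.
The other coefficients are $f_{a,l}=2\kappa_a+O(t^2)$.
Equations (\ref{linear}) and (\ref{obs}) give
\begin{align}
\lambda&=y+\frac{y^2}2+\frac{y^3}3+\eta\Bigl(y+\frac{y^2}4\Bigr)+O(t^4),\label{c1}\\
\lambda(\langle W\rangle-1)&=\frac{y^2}2+\frac{2y^3}3+\frac{3y^4}4+\frac\eta2(y^2+y^3)+O(t^5).\label{c2}
\end{align}
The inverse of (\ref{c1}) is
\begin{equation}
y=\lambda-\frac{\lambda^2}2-\eta\lambda+\frac{\lambda^3}6+\frac54\eta\lambda^2+\eta^2\lambda+O(t^4),
\end{equation}
and (\ref{c2}) becomes
\begin{equation}
\langle W\rangle=1+\frac\lambda2+\frac{\lambda^2}6+\frac{\lambda^3}{24}-\frac{\eta\lambda}2-\frac{\eta\lambda^2}4+\frac{\eta^2\lambda}2+O(t^4).
\end{equation}
Up to $O(t^3)$ we have $v_{b,1}=t_b-v_{b,3}=t_b(1-\lambda_b/4)$, and hence $\eta=\sigma/4-\bar\sigma/16$.
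The result is exactly (\ref{pert}).

For two nodes, the terms up to second order are those of \cite{S16}.
For ABJM theory, (\ref{pert}) becomes $1+\frac t2-\frac{t^2}{12}-\frac{t^3}{48}$, as in \cite{MP}.
For $A_{12}=1$ and $\kappa_1=-\kappa_2=1$, it agrees with the expansion of the exact result of \cite{S19},
\begin{equation}
\langle W_1\rangle=\frac{e^{t_1}-1}{t_1}\,\frac{\cosh\frac14(t_1-t_2)}{\cosh\frac14(t_1+t_2)} .
\end{equation}

The higher minors can be tested on two nodes with $n$ edges.
With $m:=x_1^2x_2^2$, the series (\ref{Delta}) begins
\begin{equation}
\Delta=1-n^2\Bigl(\frac m{16}+\frac{3m^2}{128}+\cdots\Bigr)+n^4\Bigl(\frac{m^4}{2^{16}}+\cdots\Bigr)+\cdots .
\end{equation}
The displayed terms agree with those of $\prod_j\bigl[1-n^2/(q^j+q^{-j})^2\bigr]$, where $q^2=\frac m{16}+\frac{m^2}{32}+\cdots$ is the elliptic nome for the parameter $m$.
With $q=e^{\pi i\tau}$, the zeros of this product are the points at which the resolvent of \cite{S16} diverges.

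\section{Discussion}\label{discuss}

We have obtained the planar resolvents and Wilson loops of all ${\cal N}\ge3$ unitary quivers, which answers the question on $g$ nodes raised in \cite{S16}.
As in the known solutions, the result is parametric, with the couplings and the Wilson loops both given as functions of the branch points.
Already for two nodes it adds to \cite{S16}, since it gives the resolvents and the couplings without integration, separates the two Wilson loops at $n=2$, and includes flavors.

Two limitations should be stated.
We proved that our saddle point dominates only for positive couplings.
For real levels we follow the usual prescription of continuing it from weak coupling, and we have not compared it with the multi-cut saddle points of \cite{MS}.
Also, the obstruction of subsection \ref{liouville} concerns the dependence on $z$ for generic branch points.
It does not exclude simplifications when some of the $x_a$ coincide.

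By subsection \ref{range}, any singularity other than a pole requires branch points to collide or to run off to infinity in the $u$-plane.
The search for gravity duals thus leads to the connection problem for the system (\ref{system}), between weak coupling and these limits.
The affine $D$ and $E$ quivers are natural first cases, since their resolvents are expressible by quadratures.

\end{document}
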